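\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{known}{Theorem (Endo and Liu)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\newcommand{\R}{\mathbb R}

\title{The Second Dirichlet Eigenvalue is Simple on Every\\ Non-equilateral Triangle of Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the second Dirichlet eigenvalue of a spherical, Euclidean or hyperbolic triangle of any size is simple unless the triangle is equilateral. The Euclidean case, conjectured by Laugesen and Siudeja, was established by Endo and Liu through verified computation. Our proof needs no computer. For Euclidean and hyperbolic triangles it also locates the nodal line: if the smallest angle is unique, the nodal line joins interior points of the two sides that form this angle.
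\end{abstract}

\section{Introduction}

The multiplicity of a Laplace eigenvalue is easy to find when the spectrum is explicit. For example, the spherical triangle with angles $\omega,\pi/2,\pi/2$ has the Dirichlet eigenvalues $\nu(\nu+1)$, where $\nu=k\pi/\omega+2j+1$, $k\ge1$, $j\ge0$; see \cite{SWZ}. Its second eigenvalue is double exactly when $\pi/\omega+3=2\pi/\omega+1$, that is, when the triangle is equilateral. Few triangles admit such formulas. Laugesen and Siudeja conjectured that the same rule governs all Euclidean triangles \cite[Conjecture 6.47]{LS17}, and this was confirmed in \cite{EL1,EL2}.

\begin{known}
If a Euclidean triangle is not equilateral, then its Dirichlet eigenvalues satisfy $\lambda_2<\lambda_3$.
\end{known}

Their proof divides the two-dimensional space of shapes into regions and separates $\lambda_2$ from $\lambda_3$ on each region by verified computation. In curved geometry there is no scaling, and the space of triangles is three-dimensional. The closest results known to us in that setting concern the explicit spherical triangles above and perturbations of the octant \cite{SWZ,HJR}. For the Neumann problem on non-acute curved triangles, see \cite{Hat,SWX}.

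In this paper, a \emph{triangle} is the interior of the convex hull of three points, not on a common geodesic, in the sphere, the plane or the hyperbolic plane. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ be a spherical, Euclidean or hyperbolic triangle. The second Dirichlet eigenvalue of $T$ is double if $T$ is equilateral, and simple otherwise.
\end{theorem}

For nonpositive curvature we prove a stronger statement, which to our knowledge is new in the plane as well.

\begin{theorem}\label{thm:nodal}
Let $T=ABC$ be a non-equilateral Euclidean or hyperbolic triangle with angles $\alpha\le\beta\le\gamma$ at $A,B,C$. Then $\lambda_2(T)$ is simple, and the nodal line of its eigenfunction is as follows.
\begin{enumerate}
\item[(i)] If $\alpha=\beta$, it is the axis of symmetry.
\item[(ii)] If $\alpha<\beta$, it is a simple arc from an interior point of $AB$ to an interior point of $AC$.
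\end{enumerate}
\end{theorem}

In particular, the second eigenfunction of such an isosceles triangle is even if the apex angle is the smallest angle, and odd if it is the largest. In the plane this was observed numerically in \cite{LS11}, and it can also be deduced from the theorem of Endo and Liu.

For convex plane domains, it is known that $\lambda_2$ is at most double and that the nodal line meets the boundary at two points \cite{Pay,Lin,Mel,Ale}. Both facts were recently extended to simply connected plane domains \cite{CLZ}. These results do not decide when the eigenvalue is double, or where the nodal line ends.

Our method has three main ingredients.
\begin{enumerate}
\item[(a)] The product of the normal derivatives of two second eigenfunctions has at most four sign changes, whereas a function orthogonal to all deformations of a triangle needs six. Hence a double $\lambda_2$ always satisfies Arnold's transversality hypothesis, in the sense of Colin de Verdi\`ere \cite{CdV}. The triangles with $\lambda_2=\lambda_3$ therefore form curves, parametrized by $\lambda_2$.
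\item[(b)] On the sphere, each such curve runs to the hemisphere, and only one curve arrives there.
\item[(c)] For nonpositive curvature, we rotate one side while keeping $\lambda_2$ fixed. During this motion an end of the nodal line can pass a vertex in only one direction. This traps the nodal line and prevents $\lambda_3$ from meeting $\lambda_2$.
\end{enumerate}
The idea of following a nodal pattern along a path of triangles, with the help of Killing fields, comes from work on the Neumann hot spots problem \cite{JM,CGY,Hat}.

Section~2 collects local expansions and perturbation formulas. Section~3 proves transversality and studies nodal lines that end at a vertex. The two theorems are proved in Section~4.

\section{Preliminary}

Let $\kappa\in\{1,0,-1\}$ be the curvature, let $\sn r=\sin r,\ r,\ \sinh r$ respectively, and put $\cs=\sn'$. The distance from a point $X$ is denoted by $d_X$. For a triangle $T=ABC$ we write $\lambda=\lambda_2(T)$, and $E$ for the corresponding real eigenspace. A \emph{solution} is a function satisfying $\Delta w+\lambda w=0$ in $T$, and $w_n$ is its \emph{inward} normal derivative.

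\subsection{Expansions at the boundary}

Let $X\in\partial T$, let $\omega\in(0,\pi]$ be the angle of $T$ at $X$, and put $\mu=\pi/\omega$. We use geodesic polar coordinates $(r,\theta)$ at $X$, with $0<\theta<\omega$. For $m>0$ the equation
\[
R''+\frac{\cs r}{\sn r}R'+\Big(\lambda-\frac{m^2}{\sn^2r}\Big)R=0
\]
has solutions $R_{\pm m}(r)\sim r^{\pm m}$ as $r\to0$. A nonzero solution $w$ that is $H^1$ near $X$ and vanishes on $\partial T$ near $X$ has a termwise differentiable expansion
\begin{equation}\label{eq:exp}
w=\sum_{k\ge1}c_kR_{k\mu}(r)\sin k\mu\theta .
\end{equation}
We put $c_X(w):=c_1$. If $c_1\ne0$, then $w$ has the sign of $c_1$ near $X$. In general, if $c_k$ is the first nonzero coefficient, then exactly $k-1$ nodal arcs end at $X$. They are tangent to the rays $\theta=j\omega/k$, and near $X$ the gradient of $w$ does not vanish on them. We call these arcs \emph{nodal ends}. In particular, $w_n$ has isolated zeros. At a vertex we have $\mu>1$, so eigenfunctions belong to $H^2(T)\cap C^1(\overline T)$ and their gradients vanish at the vertices.

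Let $X$ be a vertex. A \emph{companion at $X$} is a solution $g$ of one of two kinds:
\begin{itemize}
\item a \emph{regular} companion is a function $g\in E$ with $c_X(g)>0$;
\item a \emph{singular} companion has the form $g=\chi(r)R_{-\mu}(r)\sin\mu\theta+g_0$, where $g_0\in H^1_0(T)$ and $\chi$ is a cutoff of small support, equal to $1$ near $r=0$.
\end{itemize}
The latter are the dual singular functions of corner theory; see \cite{Gri}. By Green's formula, the integral of $v\in E$ against $(\Delta+\lambda)(\chi R_{-\mu}\sin\mu\theta)$ is a constant multiple of $c_X(v)$. By the Fredholm alternative, a singular companion therefore exists whenever $c_X$ vanishes on $E$.

Every companion is positive near $X$. If $g$ is a companion at $X$, and $u\in E$ satisfies $c_X(u)=0$, then $g+tu$ is a companion of the same kind for every $t\in\R$.

\begin{lemma}\label{lem:two}
\begin{enumerate}
\item[(i)] If a solution $w$ has two nodal domains $D_1,D_2$ with $w1_{D_i}\in H^1_0(T)$, then $D_1\cup D_2$ is dense in $T$.
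\item[(ii)] Let $w$ be a nonzero element of $E$ or a companion. Then each of the sets $\{w>0\}$ and $\{w<0\}$ is connected or empty, and $w$ has either no nodal ends or exactly two.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Courant's argument. Some nonzero combination of the $w1_{D_i}$ is orthogonal to the first eigenfunction. Its Rayleigh quotient is $\lambda_2$, so it is an eigenfunction and cannot vanish on an open set.

In (ii), every nodal domain $D$ satisfies $w1_D\in H_0^1(T)$, except for the one at the singularity of a singular companion. By (i) there are at most two nodal domains. If there are two, they have opposite signs by the strong maximum principle. As we go around $\partial T$, the sign of $w$ flips at each nodal end, so the number of ends is even. Suppose there were four or more. Then a path in $\{w>0\}$ joining two positive boundary sectors would separate two negative ones, by the Jordan curve theorem. This contradicts the connectedness of $\{w<0\}$.
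\end{proof}

\subsection{Perturbation of triangles}

Let $\mathcal T$ be the three-dimensional manifold of congruence classes of labelled triangles. Call a function on a side \emph{affine} if it satisfies $V''+\kappa V=0$ in arclength. Let $\mathcal V$ be the six-dimensional space of functions on $\partial T$ that are affine on each side, with no continuity required at the vertices. When the vertices move, the outward normal velocity of a side is the normal part of a Jacobi field, so it is affine. Every $V\in\mathcal V$ arises in this way. Put
\[
M_V(v,w):=\int_{\partial T}Vv_nw_n .
\]

We use analytic perturbation theory and Hadamard's formula in the following standard form; see \cite[Chapter VII]{Kato} and \cite{Rou}.

\begin{lemma}\label{lem:H}
Deform a triangle or a hemisphere by bi-Lipschitz maps that depend analytically on a parameter $p$ and equal the identity at $p=0$. Let $m=\dim E$. For small $p$, the eigenvalues $\lambda_2,\dots,\lambda_{m+1}$ are those of a symmetric operator $H(p)$ on $E$, analytic in $p$, with $H(0)=\lambda I$. The pulled-back eigenfunctions are the images of the eigenvectors of $H(p)$ under an analytic family of linear maps, which is the identity at $p=0$. In a direction with outward normal velocity $V$, the derivative of $H$ at $0$ is the form $-M_V$.
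\end{lemma}

For triangles we use affine maps in a projective chart, in which geodesics are straight. These maps are smooth and $T$ is convex, so the dependence on $p$ is analytic in $H^2(T)$. Moreover, $c_X$ is a multiple of a Fourier coefficient on a small circular arc. It is therefore continuous along convergent sequences of eigenfunctions, and differentiable along a simple branch.

We shall also need the following monotonicity.

\begin{lemma}\label{lem:angles}
If each angle of a hyperbolic triangle $T'$ is at most the corresponding angle of a hyperbolic triangle $T$, and one is smaller, then $\lambda_k(T')<\lambda_k(T)$ for all $k$.
\end{lemma}

\begin{proof}
It suffices to change one angle, say the one at $A$. Superpose the angles at $B$. The two sides opposite to $B$ meet the line $BC$ at equal corresponding angles, so they are disjoint and the triangles are nested. By the Gauss--Bonnet formula, $T'$ is the larger one. Now apply strict domain monotonicity.
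\end{proof}

\subsection{Boundary identities}

For distinct vertices $X,Z$ and a function $q$ on $\partial T$, put
\[
J_{XZ}(q):=\int_{XZ}\cs(d_X)\,q .
\]
The next lemma is an identity of Rellich type; compare \cite{Chr} for eigenfunctions of Euclidean triangles.

\begin{lemma}\label{lem:killing}
Let $q=u_ng_n$, where $u\in E$, and either $g\in E$ or $g$ is a companion at a vertex $X$ with $c_X(u)=0$. Then $\int_{\partial T}Vq=0$ whenever $V$ is the normal component of a Killing field. In particular, in each of the pairs
\begin{equation}\label{eq:pairs}
\big(J_{BA}(q),J_{CA}(q)\big),\qquad \big(J_{AB}(q),J_{CB}(q)\big),\qquad \big(J_{AC}(q),J_{BC}(q)\big),
\end{equation}
the two numbers are both positive, both zero or both negative.
\end{lemma}

\begin{proof}
Let $Y$ be a Killing field with outward normal component $V$. Then $Yu$ is a solution with boundary values $-Vu_n$. Apply Green's formula to $Yu$ and $g$ on $T$ with sectors of radius $\varepsilon$ removed at the vertices. At a singular vertex $Yu=O(r^{2\mu-1})$ and $g=O(r^{-\mu})$, so the circular arc contributes $O(\varepsilon^{\mu-1})$. At any other vertex it contributes $O(\varepsilon^{2\mu-1})$. Since $\mu>1$, the first claim follows.

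Now let $Y$ generate the unit speed translation along the geodesic $BC$, from $B$ to $C$. Its covariant derivative vanishes on that geodesic. Hence, if $\beta,\gamma$ are the angles at $B,C$,
\begin{equation}\label{eq:Y}
V=0\ \text{ on }BC,\qquad V=-\sin\beta\,\cs(d_B)\ \text{ on }BA,\qquad V=\sin\gamma\,\cs(d_C)\ \text{ on }CA .
\end{equation}
Thus $\sin\beta\,J_{BA}=\sin\gamma\,J_{CA}$. The other pairs follow by relabelling.
\end{proof}

Finally, we record an elementary inequality. Suppose that $q$ has finitely many zeros on an oriented interval and changes sign only at $x_0$, from $-$ to $+$. Suppose also that $\int\ell q=0$ for some $\ell>0$. If $f/\ell$ is nondecreasing, then
\begin{equation}\label{eq:cheb}
\int fq=\int\Big(\frac f\ell-\frac f\ell(x_0)\Big)\ell q\ \ge\ 0,
\end{equation}
and the inequality is strict if $f/\ell$ is strictly increasing. We also apply this to $-q$ and $-f$.

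\section{Main theories}

\subsection{Transversality at a double eigenvalue}

In this subsection $\kappa$ is arbitrary. Let $\mathcal D:=\{T\in\mathcal T:\lambda_2(T)=\lambda_3(T)\}$.

\begin{theorem}\label{thm:trans}
For every triangle, $\dim E\le2$. The set $\mathcal D$ is closed in $\mathcal T$ and is a one-dimensional submanifold, and $\lambda_2:\mathcal D\to\R$ is a local diffeomorphism.
\end{theorem}

\begin{proof}
Let $v^1,\dots,v^m\in E$ be linearly independent. For a symmetric $m\times m$ matrix $Q$, put $q=\sum Q_{ij}v^i_nv^j_n$. Let $\mathcal A$ be the space of those $Q$ for which $q$ is orthogonal to $\mathcal V$.

We claim that $\mathcal A$ contains no matrix of rank one or two. For such a matrix, $q$ has the form $v_nw_n$ or $\pm(v_n^2+w_n^2)$ with nonzero $v,w\in E$. By Lemma~\ref{lem:two}, $q$ has finitely many zeros and at most four sign changes. On the other hand, each side carries a positive affine function, and an affine function that changes sign exactly at any prescribed interior point. (On the sphere this holds because sides are shorter than $\pi$.) Orthogonality to $\mathcal V$ thus forces at least two sign changes on each side, and six in all. This proves the claim.

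If $m=3$, then $\dim\mathcal A\ge6-3$, because $q$ is always orthogonal to the three-dimensional subspace of $\mathcal V$ given by Killing fields. The determinant is an odd function on $\mathcal A$, so it vanishes at some $Q\ne0$. This contradicts the claim. Hence $\dim E\le2$.

If $m=\dim E=2$, the claim gives $\mathcal A=0$. So $V\mapsto M_V$ maps $\mathcal V$ onto the symmetric forms on $E$, and it vanishes on Killing fields. By Lemma~\ref{lem:H}, $H$ is a diffeomorphism from a neighborhood of $T$ in $\mathcal T$ onto a neighborhood of $\lambda I$ in the three-dimensional space of symmetric operators. In this chart $\mathcal D$ is the line of scalar operators, and $\lambda_2$ is the coordinate on that line.
\end{proof}

\begin{lemma}\label{lem:equi}
On every equilateral triangle $\lambda_2$ is double, and $E$ is spanned by an even and an odd function with respect to any axis of symmetry. The equilateral triangles form a connected component of $\mathcal D$.
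\end{lemma}

\begin{proof}
Inscribe a Euclidean equilateral triangle in the unit circle about the origin. Give it the metric
\[
\frac{|dx|^2}{1+K|x|^2}-\frac{K(x\cdot dx)^2}{(1+K|x|^2)^2},\qquad -1<K<\infty,
\]
of curvature $K$. Up to scaling, this produces all equilateral triangles of the three geometries.

Let $\lambda^\circ$ be the second eigenvalue among functions invariant under rotation by $2\pi/3$. Let $\lambda^*$ be the lowest eigenvalue on the orthogonal complement. Both are continuous in $K$, and $\lambda_2=\min(\lambda^\circ,\lambda^*)$. The eigenspace of $\lambda^*$ in that complement is a sum of copies of the two-dimensional irreducible representation of the dihedral group. Since $\dim E\le2$, we never have $\lambda^*=\lambda^\circ$. For $K=0$, Lam\'e's formulas \cite{McC} give $\lambda^*<\lambda^\circ$, so this holds for all $K$. The first assertion follows.

The equilateral triangles thus form a connected curve in the one-dimensional manifold $\mathcal D$. This curve is both open and closed in $\mathcal D$.
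\end{proof}

\subsection{Nodal lines that end at a vertex}

In the rest of this section we assume $\kappa\le0$, so that $\cs$ is positive and nondecreasing on $[0,\infty)$. The next proof uses derivatives of $u$ along a Killing field, in the manner of Payne, Lin and Melas \cite{Pay,Lin,Mel}.

\begin{lemma}\label{lem:vertex}
Let $0\ne u\in E$ satisfy $c_B(u)=0$. Then $u$ has one nodal end at $B$ and one in the interior of $AC$. In particular, $c_A(u)c_C(u)<0$. The same holds with the vertices permuted.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two} there are exactly two nodal ends, and at least one is at $B$. If the assertion fails, both lie on one closed side through $B$, say $BC$. They may both be at $B$. After changing the sign of $u$, we have $u_n>0$ on the open sides $AB$ and $CA$. Denote short pieces of the two ends by $\sigma_-,\sigma_+$, so that the cyclic order along the boundary is
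\begin{equation}\label{eq:order}
AB,\quad\sigma_-,\quad\sigma_+,\quad CA .
\end{equation}

Let $Y$ be the field in \eqref{eq:Y}. The ends are not tangent to the line $BC$. So $Y$ crosses $\sigma_-$ transversally from $\{u>0\}$ to $\{u<0\}$, and crosses $\sigma_+$ in the opposite sense. For every $t\in\R$, the solution $w_t=Yu+tu\in H^1(T)\cap C(\overline T)$ therefore satisfies
\[
w_t>0\ \text{ on }AB\cup\sigma_+,\qquad w_t<0\ \text{ on }CA\cup\sigma_-,\qquad w_t=0\ \text{ on }BC\text{ and at the vertices},
\]
where the sides are taken open. Let $I_+$ be the set of $t$ for which a path in $\{w_t>0\}$ joins $\sigma_+$ to $AB$. Let $I_-$ be the set of $t$ for which a path in $\{w_t<0\}$ joins $\sigma_-$ to $CA$. Both sets are open. They are disjoint by \eqref{eq:order} and the Jordan curve theorem.

They also cover $\R$. Indeed, suppose that $t$ lies in neither. Then the nodal domains of $w_t$ containing $\sigma_+$ and $\sigma_-$ have no boundary point on $AB$ or $CA$, so $w_t$ vanishes on their boundaries. Their union is not dense, contrary to Lemma~\ref{lem:two}(i).

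Finally, neither set is empty. Since $\{u>0\}$ is connected, there is a path from a point of $\sigma_+$ to a point of $AB$ on which $u>0$ except at the endpoints. Near the endpoints $Yu>0$. Hence $w_t>0$ on the whole path for large $t$, and such $t$ lie in $I_+$. In the same way, all sufficiently negative $t$ lie in $I_-$. This contradicts the connectedness of $\R$.
\end{proof}

Call $V\in\mathcal V$ a \emph{tilt} if it vanishes on $BC$ and $CA$, and its restriction to $AB$ satisfies $V(A)>0>V(B)$. A tilt lengthens $CA$, shortens $CB$ and preserves the angle at $C$.

\begin{lemma}\label{lem:sign}
Let $X\in\{B,C\}$, and let $u\in E$ satisfy $c_X(u)=0<c_A(u)$. For every companion $\tilde g$ at $X$ there is $t\in\R$ such that $g=\tilde g+tu$ has the following properties: $g_n<0$ on the open side opposite to $X$, and $M_V(u,g)<0$ for every tilt $V$.
\end{lemma}

\begin{proof}
Let $Z$ be the third vertex. By Lemma~\ref{lem:vertex}, $u_n>0$ on $XA$, $u_n<0$ on $XZ$, and $u_n$ changes sign once on $AZ$. Since $J_{AX}(u_n^2)>0$, we can choose $t$ so that $q=u_ng_n$ satisfies $J_{AX}(q)=0$. By \eqref{eq:pairs}, also $J_{ZX}(q)=0$. So $g_n$ changes sign on both $XA$ and $XZ$. By Lemma~\ref{lem:two}, this accounts for all nodal ends of $g$. As $g$ is positive near $X$, we get $g_n<0$ on $AZ$.

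For either choice of $X$, it follows that $q$ changes sign exactly once on $AB$, from $-$ near $A$ to $+$ near $B$. We claim that $\int_{AB}\ell q=0$ for some positive affine function $\ell$.

If $X=B$, take $\ell=\cs(d_A)$. If $X=C$, orient $CA$ and $CB$ away from $C$. On $CA$, the function $q$ passes from $+$ to $-$, the ratio $\cs(d_C)/\cs(d_A)$ is nondecreasing, and $J_{AC}(q)=0$. Thus \eqref{eq:cheb} gives $J_{CA}(q)\le0$. On $CB$ the function $q$ passes from $-$ to $+$, and likewise $J_{CB}(q)\ge0$. By \eqref{eq:pairs},
\[
J_{BA}(q)\le0\le J_{AB}(q).
\]
So a convex combination of $\cs(d_A)$ and $\cs(d_B)$ serves as $\ell$.

The Wronskian of $V$ and $\ell$ is constant, so $V/\ell$ decreases strictly from $A$ to $B$. Now \eqref{eq:cheb} gives $\int_{AB}Vq<0$.
\end{proof}

\subsection{Variation of the vertex coefficient}

\begin{lemma}\label{lem:cross}
Let $T_s$ be a smooth family of triangles on which $\lambda_2$ is simple and constant. Let $u_s$ be a smooth family of second eigenfunctions, and put $u=u_0$. Suppose that the normal velocity $V$ at $s=0$ is a tilt, and that $c_X(u)=0<c_A(u)$ for some $X\in\{B,C\}$. Then
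\[
\dot c:=\frac{d}{ds}\Big|_{s=0}c_X(u_s)<0 .
\]
\end{lemma}

\begin{proof}
Since $c_X$ vanishes on $E$, singular companions at $X$ exist. By Lemma~\ref{lem:sign}, it suffices to show that every such companion $g$ satisfies
\begin{equation}\label{eq:cdot}
\pi\dot c=M_V(u,g).
\end{equation}
Move $T_s$ by isometries so that $X$ and the ray $\theta=0$ stay fixed. By Lemma~\ref{lem:killing}, this does not change the right-hand side.

Let $u'$ be the derivative of $u_s$ at $s=0$, taken at fixed points of $T=T_0$. It is the derivative of the pulled-back function minus the derivative of $u$ along a smooth vector field, so $u'\in H^1(T)$. It is a solution because $\lambda_2$ is constant, and $u'=Vu_n$ on $\partial T$. Green's formula on $T\cap\{r>\varepsilon\}$ gives
\begin{equation}\label{eq:green}
\int_{\partial T\cap\{r>\varepsilon\}}Vu_ng_n=\sn\varepsilon\int_0^\omega\big(g\,\partial_ru'-u'\,\partial_rg\big)\Big|_{r=\varepsilon}\,d\theta .
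\end{equation}
The left-hand side tends to $M_V(u,g)$, since $u_ng_n=O(r^{\mu-2})$.

Near $X$ we have $g=R_{-\mu}\sin\mu\theta+g_0$, where $g_0$ and $\nabla g_0$ are bounded by \eqref{eq:exp}. Since $u'\in H^1$, the integral of $|u'|+|\nabla u'|$ over $T\cap\{r<\delta\}$ is $o(\delta)$. Hence the contribution of $g_0$ to the right-hand side of \eqref{eq:green} tends to zero along some sequence $\varepsilon\to0$. The remaining contribution is
\[
\sn\varepsilon\,\big(R_{-\mu}f'-fR_{-\mu}'\big)(\varepsilon),\qquad f(r):=\int_0^\omega u'\sin\mu\theta\,d\theta .
\]
To find $f$, differentiate the identity $\int_0^{\omega_s}u_s\sin\mu_s\theta\,d\theta=\frac12\omega_sc_X(u_s)R_{\mu_s}(r)$ at $s=0$. Since $c_X(u)=0$, we obtain
\[
f(r)=\frac\omega2\,\dot c\,R_\mu(r)-\dot\mu\int_0^\omega u\,\theta\cos\mu\theta\,d\theta .
\]
The last integral is $O(r^{2\mu})$, and its derivative is $O(r^{2\mu-1})$. So the remaining contribution tends to $\frac\omega2\dot c\cdot2\mu=\pi\dot c$. This proves \eqref{eq:cdot}.
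\end{proof}

\section{Proof of the simplicity of $\lambda_2$}

\subsection{Preparation}

Equilateral triangles are covered by Lemma~\ref{lem:equi}. We treat the other triangles in three steps.
\begin{description}
\item[Step 1:] ($\kappa\le0$, $\alpha=\beta<\gamma$) We show that the lowest odd eigenvalue and the second even eigenvalue can cross in only one direction. This proves Theorem~\ref{thm:nodal}(i).
\item[Step 2:] ($\kappa\le0$, $\alpha<\beta\le\gamma$) We reach the triangle by tilting the base of a triangle from Step~1. This proves Theorem~\ref{thm:nodal}(ii).
\item[Step 3:] ($\kappa=1$) We follow each component of $\mathcal D$ to the hemisphere. This completes the proof of Theorem~\ref{thm:main}.
\end{description}

\subsection{Step 1: Isosceles triangles with a large apex angle}

For an isosceles triangle with apex $C$, let $\lambda_o$ be the lowest odd eigenvalue and $\lambda_e$ the second even eigenvalue. Then $\lambda_2=\min(\lambda_o,\lambda_e)$, and $\lambda_o$ is the first Dirichlet eigenvalue of the half triangle. It suffices to show that $\lambda_o(T)<\lambda_e(T)$ for our triangle $T$ with $\alpha=\beta<\gamma$. Put $\Lambda=\lambda_o(T)$.

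\paragraph{The path.}
For each $s\in[\alpha,\gamma]$ there is a unique isosceles triangle $T_s$ with apex angle $s$ and $\lambda_o(T_s)=\Lambda$. Indeed, $\lambda_o$ has negative derivative with respect to the leg length, and it tends to infinity for short legs. For long legs it is less than $\Lambda$. This follows from scaling if $\kappa=0$, and from Lemma~\ref{lem:angles} applied to the half triangles if $\kappa=-1$. The family $T_s$ is smooth, and $T_\gamma=T$.

The base angles of $T_\alpha$ exceed $\alpha$, by the angle sum if $\kappa=0$ and by Lemma~\ref{lem:angles} if $\kappa=-1$. Hence $T_{s_0}$ is equilateral for some $s_0\in(\alpha,\gamma)$. By Lemma~\ref{lem:equi}, $\lambda_e(T_{s_0})=\Lambda$.

\paragraph{The direction of crossing.}
Let $s$ be any parameter with $\lambda_e(T_s)=\Lambda$. By Theorem~\ref{thm:trans}, $E$ is spanned by an odd function $v$ and an even function $w$, and $\lambda_e$ is differentiable at $s$. By symmetry, $c_C(v)=0$ and $c_A(w)=c_B(w)$. Lemma~\ref{lem:vertex} then gives $c_C(w)\ne0$. Scale $w$ so that the even function
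\[
q=v_n^2-w_n^2=(v+w)_n(v-w)_n
\]
satisfies $J_{BA}(q)=0$. Being even, $q$ is then orthogonal to all affine functions on $AB$, so it changes sign at least twice there. By \eqref{eq:pairs} and symmetry, $J_{CA}(q)=J_{CB}(q)=0$, so $q$ also changes sign on each leg.

There are at most four sign changes in all, and $q<0$ near $C$. Thus on each leg, oriented away from $C$, the function $q$ changes sign exactly once, from $-$ to $+$. Since $\sn/\cs$ is strictly increasing, \eqref{eq:cheb} gives $\int_{CA}\sn(d_C)\,q>0$.

Keep $C$ and the axis fixed. The velocity $V$ of the family then equals $\frac12\sn(d_C)$ on the legs, and therefore
\[
M_V(v,v)-M_V(w,w)=\int_{CA}\sn(d_C)\,q>0 .
\]
As $\lambda_o$ is constant, $M_V(v,v)=0$. So $M_V(w,w)<0$, which means that $\frac{d}{ds}\lambda_e(T_s)>0$.

The continuous function $\lambda_e(T_s)-\Lambda$ thus has positive derivative at each of its zeros. It vanishes at $s_0$, so it is positive for all $s>s_0$. Taking $s=\gamma$ completes Step~1.

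\subsection{Step 2: Tilting the base}

Let $\kappa\le0$ and $\alpha<\beta\le\gamma$. Put $\Lambda=\lambda_2(T)$, $a=|CB|$ and $b=|CA|$, so that $a<b$.

\paragraph{The path.}
Let $T(x,y)$ be the triangle with angle $\gamma$ at $C$ and with $|CB|=x$, $|CA|=y$. Its second eigenvalue is continuous and strictly decreasing in each variable. Hence $\lambda_2(T(s_0,s_0))=\Lambda$ for some $s_0\in(a,b)$. For each $s\in[s_0,b]$ there is a unique $x(s)\in[a,s_0]$ such that $T_s:=T(x(s),s)$ satisfies $\lambda_2(T_s)=\Lambda$. The function $x$ is continuous and decreasing, and $T_b=T$.

Where $\lambda_2$ is simple, both of its partial derivatives are negative by Lemma~\ref{lem:H}. There the path is smooth and its velocity is a tilt. We shall prove that the following property holds for all $s\in(s_0,b]$:
\begin{equation}\label{eq:P}
\lambda_2(T_s)\text{ is simple and has an eigenfunction with }c_A>0,\quad c_B<0,\quad c_C<0 .
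\end{equation}

The base angles of $T_{s_0}$ are smaller than $\gamma$. For $\kappa=0$ this holds because $\gamma>\pi/3$. For $\kappa=-1$, Lemma~\ref{lem:angles} would otherwise give $\lambda_2(T)<\lambda_2(T_{s_0})$. By Step~1, $\lambda_2(T_{s_0})$ is simple and has an eigenfunction with $c_A>0>c_B$ and $c_C=0$. By Lemma~\ref{lem:cross}, \eqref{eq:P} holds for $s$ slightly larger than $s_0$.

Property \eqref{eq:P} is open in $s$. Suppose that it first fails at $s_1\in(s_0,b]$, and take $t_j\uparrow s_1$. Along a subsequence, the normalized eigenfunctions in \eqref{eq:P} at $s=t_j$ converge to a second eigenfunction $u$ of $T_{s_1}$ with
\begin{equation}\label{eq:weak}
c_A(u)\ge0,\qquad c_B(u)\le0,\qquad c_C(u)\le0 .
\end{equation}

\paragraph{Case of a simple eigenvalue at $s_1$.}
One of the numbers in \eqref{eq:weak} must vanish. By Lemma~\ref{lem:vertex} it is not $c_A(u)$, since $c_B(u)c_C(u)\ge0$. So $c_X(u)=0<c_A(u)$ for some $X\in\{B,C\}$. By Lemma~\ref{lem:cross}, $c_X$ is positive for $s$ slightly smaller than $s_1$. This contradicts \eqref{eq:P}.

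\paragraph{Case of a double eigenvalue at $s_1$.}
Let $\delta_j$ be the length of the vector $(x(s_1)-x(t_j),\,s_1-t_j)$. We may assume that the directions of these vectors converge. The limit direction has a velocity $V\ne0$, supported on $AB$, with $V(A)\ge0\ge V(B)$. Lemma~\ref{lem:H}, applied at $T_{s_1}$, gives
\[
H(T_{t_j})=\Lambda I+\delta_j\big(M_V+o(1)\big).
\]
The lowest eigenvalue of the left-hand side is $\Lambda$, and the corresponding eigenvectors converge to $u$. Hence $M_V$ is positive semidefinite on $E$, and $M_V(u,\cdot)=0$. In particular $V$ changes sign, so it is a tilt. Since $\dim E=2$, there is a linear form $L$ on $E$ with
\[
M_V(v,w)=L(v)L(w),\qquad L(u)=0 .
\]

By Lemma~\ref{lem:vertex}, there are $u^B,u^C\in E$ with $c_A(u^B)=c_A(u^C)=1$ and
\[
c_B(u^B)=0>c_C(u^B),\qquad c_C(u^C)=0>c_B(u^C).
\]
They form a basis of $E$. By \eqref{eq:weak}, $u$ has nonnegative coordinates in this basis. Thus $L(u)=0$ implies $L(u^B)L(u^C)\le0$.

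Now $-u^B$ is a regular companion at $C$. Lemma~\ref{lem:sign}, applied to $u^C$, provides $g=-u^B+tu^C$ with $g_n<0$ on $AB$ and $M_V(u^C,g)<0$. The first property gives $t\,c_B(u^C)=c_B(g)\le0$, so $t\ge0$. But then
\[
M_V(u^C,g)=-L(u^B)L(u^C)+tL(u^C)^2\ge0,
\]
which is a contradiction.

\paragraph{The nodal line.}
We conclude that \eqref{eq:P} holds for $T$. So $\lambda_2(T)$ is simple, and its eigenfunction $u$ has one nodal end inside $AB$ and the other inside $AC$. At an interior critical zero, $u$ would have at least four sectors of alternating sign, which is excluded by the Jordan curve argument of Lemma~\ref{lem:two}. The nodal set therefore consists of one simple arc and possibly some closed curves. A closed curve would create a third nodal domain. This completes the proof of Theorem~\ref{thm:nodal}.\qed

\subsection{Step 3: Spherical triangles}

Let $\kappa=1$, and let $\mathcal C$ be a connected component of $\mathcal D$. By Lemma~\ref{lem:equi}, it suffices to show that $\mathcal C$ contains an equilateral triangle. Choose $T_j\in\mathcal C$ with $\lambda_2(T_j)\to\inf_{\mathcal C}\lambda_2$. By Theorem~\ref{thm:trans}, $\mathcal C$ is closed and this infimum is not attained. Hence no subsequence of $T_j$ converges in $\mathcal T$.

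\paragraph{The limit is a hemisphere.}
Write
\[
T_j=\{x\in S^2: x\cdot n_i^j>0,\ i=1,2,3\}
\]
with linearly independent unit vectors $n_i^j$. Pass to a subsequence with $n_i^j\to n_i$, and let $T_\infty$ be the open set defined in the same way by the $n_i$. The indicator functions converge almost everywhere. Since $\lambda_2(T_j)$ is bounded, the areas are bounded below by the Faber--Krahn inequality. So $T_\infty$ is nonempty. The $n_i$ are linearly dependent, because $T_j$ does not converge in $\mathcal T$. Therefore $T_\infty$ is a lune with some angle $\omega\in(0,\pi]$.

For large $j$, the triangle $T_j$ contains any given compact subset of $T_\infty$ and lies in any given neighborhood of $\overline{T_\infty}$. Since $T_\infty$ is a Lipschitz domain, it follows that $\lambda_k(T_j)\to\lambda_k(T_\infty)$ for each $k$. By separation of variables (see \cite{SWZ}), the eigenvalues of the lune, counted with multiplicity, are
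\[
\nu(\nu+1),\qquad \nu=k\pi/\omega+l,\quad k\ge1,\ l\ge0 .
\]
If $\omega<\pi$, then $\pi/\omega+1<2\pi/\omega$ and the second eigenvalue is simple. Hence $\omega=\pi$, that is, $n_1=n_2=n_3$.

\paragraph{The limiting shape.}
Relabel so that $n_1^j,n_2^j$ are the farthest pair. After an isometry, the three normals are positive multiples of
\[
(0,0,1),\qquad(-t,0,1),\qquad(-t\operatorname{Re}z,\,-t\operatorname{Im}z,\,1),
\]
where $t=t_j>0$ tends to zero, and $z=z_j$ satisfies $|z|\le1$ and $\operatorname{Im}z>0$. Let $\varphi$ be the longitude and $y$ the tangent of the latitude. Then $T_j$ is the domain
\[
\Omega(t,z)=\{y>t\,h_z(\varphi)\},\qquad h_z(\varphi)=\max\{0,\ \cos\varphi,\ \operatorname{Re}(ze^{-i\varphi})\}.
\]
Here $h_z$ is the support function of the plane triangle with vertices $0,1,z$.

On the hemisphere, $\lambda_2=6$ and $E$ is spanned by $x_1x_3$ and $x_2x_3$. Their normal derivatives are $\cos\varphi$ and $\sin\varphi$. Apply Lemma~\ref{lem:H} to the maps $(\varphi,y)\mapsto(\varphi,y+\chi(y)f(\varphi))$, where $\chi$ is a cutoff equal to $1$ near $0$ and the parameter is a small Lipschitz function $f$. We have $\lambda_3-\lambda_2=|\tau|$, where $\tau:=H_{11}-H_{22}+2iH_{12}$. The functions $h_z$ are uniformly Lipschitz, so taking $f=th_z$ gives
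\begin{equation}\label{eq:gap}
(\lambda_3-\lambda_2)(\Omega(t,z))=c_0\,t\,|F(z)|+O(t^2),\qquad F(z):=\int_0^{2\pi}h_z(\varphi)e^{2i\varphi}\,d\varphi,
\end{equation}
uniformly for $|z|\le1$, with a constant $c_0>0$. Hence $F(z_j)\to0$.

Let $e_1=1$, $e_2=z-1$, $e_3=-z$ be the edge vectors of the plane triangle. The measure $h_z''+h_z$ consists of masses $|e_k|$ at the directions $-ie_k/|e_k|$. Integration by parts gives
\begin{equation}\label{eq:F}
3F(z)=\sum_{k=1}^3\frac{e_k^2}{|e_k|}=1+\frac{(z-1)^2}{|z-1|}+\frac{z^2}{|z|}.
\end{equation}
This function extends continuously to real $z$, where it is positive.

Suppose that $F(z)=0$ and $\operatorname{Im}z>0$. Put $\epsilon_k=e_k/|e_k|$ and $p_k=|e_k|/\sum_l|e_l|$. Then $\sum p_k=1$ and $\sum p_k\epsilon_k=\sum p_k\epsilon_k^2=0$. So the $3\times3$ matrix with rows $(\sqrt{p_k}\,\epsilon_k^{\,m})_{k}$, $m=0,1,2$, is unitary. Its columns have length one, so $3p_k=1$ for all $k$. The plane triangle is thus equilateral, and $z=z_*:=e^{i\pi/3}$. We conclude that $z_j\to z_*$.

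\paragraph{Local uniqueness.}
The differential of $e\mapsto e^2/|e|$ is $\frac32\epsilon\,de-\frac12\epsilon^3\,d\bar e$, where $\epsilon=e/|e|$. By \eqref{eq:F},
\begin{equation}\label{eq:dF}
F(z)=\frac{i\sqrt3}{2}(z-z_*)+O(|z-z_*|^2).
\end{equation}
For $z$ near $z_*$, the three corners of the function $h_z$ depend real-analytically on $z$. Let $\psi_z$ be the piecewise linear map of the circle that carries the corners of $h_{z_*}$ to those of $h_z$. The maps
\[
(\varphi,y)\mapsto\big(\psi_z(\varphi),\ y+t\chi(y)h_z(\psi_z(\varphi))\big)
\]
take the hemisphere to $\Omega(t,z)$. They form a real-analytic family of bi-Lipschitz maps for $(t,z)$ near $(0,z_*)$.

For this family, the function $\tau(t,z)$ given by Lemma~\ref{lem:H} is real-analytic and vanishes at $t=0$. Thus $\tau=tG$ with $G$ real-analytic. By \eqref{eq:gap}, $|G(0,z)|=c_0|F(z)|$. By \eqref{eq:dF}, $G(0,\cdot)$ vanishes at $z_*$ and has an invertible real differential there. The implicit function theorem now yields a neighborhood of $z_*$ that contains, for each small $t>0$, exactly one $z$ for which $\Omega(t,z)$ has a double second eigenvalue.

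For each small $t>0$ there is a value of $z$ for which the three normals are equidistant, and this value tends to $z_*$ as $t\to0$. The corresponding triangle is equilateral, so its second eigenvalue is double by Lemma~\ref{lem:equi}. By uniqueness, $T_j$ is equilateral for large $j$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
The eigenvalues separate at a linear rate. By the proof of Theorem~\ref{thm:trans}, $H$ is a chart near each equilateral triangle. In this chart, $\lambda_3-\lambda_2$ is a constant multiple of the distance to $\mathcal D$. Together with Theorem~\ref{thm:main}, this shows that on each compact subset of $\mathcal T$, the gap $\lambda_3-\lambda_2$ is bounded above and below by positive multiples of the difference between the longest and the shortest side.
\end{remark}

\section{Conclusions}

In each of the three geometries of constant curvature, a double second Dirichlet eigenvalue characterizes the equilateral triangles. For nonpositive curvature we have also determined the sides on which the nodal line ends. We have not proved the latter statement on the sphere, where the weight $\cs$ in Lemmas~\ref{lem:vertex} and~\ref{lem:sign} can change sign. Hyperbolic triangles with ideal vertices and simplices of higher dimension are not treated here.

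\end{document}
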